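\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{problem}{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LHC}{\textsc{List $H$-Coloring}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}
\newcommand{\In}{\operatorname{In}}

\title{Kernelization for list $H$-coloring:\\ the marking exponent is asymptotically optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph $H$, the \LHC{} problem asks whether an input graph has a homomorphism to $H$ that respects given lists. We study its kernels when the parameter is the size $k$ of a vertex cover. Piecyk, Pieterse, Rz\k{a}\.zewski, and Wahlstr\"om located the optimal exponent between two integers $d^*(H)$ and $c^*(H)\le d^*(H)+1$, where the upper bound comes from a simple marking scheme. They conjectured that the lower bound is correct. We show the following.
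\begin{itemize}
\item For every $d\ge 8$ there is a graph $H$ with $d^*(H)=d$ for which there is no kernel of size $\Oh(k^{d+1-\frac{1}{d-4}-\eps})$, unless \collapse. So the optimal exponent can exceed the conjectured one by an amount that tends to $1$, and no general kernel beats the marking scheme by a fixed power of $k$.
\item The same happens for constraint satisfaction. For every $m\ge 3$, some $m$-ary relation over a finite domain does not encode an $m$-clause, yet has non-redundant instances with $n$ variables and $\Omega(n^{m-\frac1{m-1}})$ constraints. So Carbonnel's gap below the trivial exponent $m$ cannot be made independent of $m$.
\item If edges are not counted and the vertex cover may grow, then the conjecture is true. In fact, $\Oh(k^{\lceil c^*(H)/2\rceil})$ vertices suffice whenever $c^*(H)\ge3$.
\end{itemize}
The lower bounds come from the hypergraph of matrices with determinant one.
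\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a graph $G$ to a graph $H$ is a map $\varphi\colon V(G)\to V(H)$ that sends every edge to an edge. In \LHC, the graph $H$ is fixed, and the input is a graph $G$ with a list $\cL(v)\subseteq V(H)$ for each vertex $v$. We ask for a homomorphism with $\varphi(v)\in\cL(v)$ for all $v$. Taking $H=K_q$ gives \textsc{List $q$-Coloring}. By a theorem of Feder, Hell, and Huang~\cite{FHH}, the problem is in $\mathsf P$ if $H$ is a bi-arc graph, and $\mathsf{NP}$-hard otherwise.

\paragraph{Kernelization by vertex cover.}
Throughout, the parameter is the size $k$ of a vertex cover of $G$. Let $\delta(H)$ be the infimum of all $\delta$ for which \LHC{} has a kernel with $\Oh(k^\delta)$ vertices and edges. Jansen and Pieterse~\cite{JP} used low-degree polynomials to bound the exponent by the maximum degree of $H$, and showed that this is tight for cliques. Non-list and constrained variants were studied by Berkman and Haviv~\cite{BH} and by Haviv~\cite{Hav}.

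Piecyk, Pieterse, Rz\k{a}\.zewski, and Wahlstr\"om~\cite{PPRW} asked for the value of $\delta(H)$ for every $H$. They introduced two integer invariants $c^*(H)$ and $d^*(H)$, which we recall in Section~\ref{sec:prel}, and proved the following.

\begin{theorem}[\cite{PPRW}]\label{thm:known}
Every graph $H$ satisfies $c^*(H)-1\le d^*(H)\le c^*(H)$. If $H$ is not a bi-arc graph, then $d^*(H)\ge2$ and:
\begin{enumerate}[(a)]
\item \LHC{} has a kernel with $\Oh(k^{c^*(H)})$ vertices and edges;
\item if $c^*(H)=d^*(H)+1$, then the exponent can be lowered to $c^*(H)-2^{1-c^*(H)}$;
\item for no $\eps>0$ is there a kernel with $\Oh(k^{d^*(H)-\eps})$ vertices and edges, unless \collapse.
\end{enumerate}
\end{theorem}

The kernel in (a) is a marking scheme: for each set of at most $c^*(H)$ vertices of the cover and each list, it keeps one common neighbor with that list. The saving in (b) is very small. The authors of~\cite{PPRW} expected a full factor of $k$ to be saved.

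\begin{conjecture}[\cite{PPRW}]
For each $H$, some kernel for \LHC{} has $\Oh(k^{d^*(H)})$ vertices.
\end{conjecture}

They confirmed it, with the same bound on edges, for powers of cycles and for graphs of maximum degree at most $c^*(H)$. It also held for every graph in their computer search. In all these cases, polynomials of degree $d^*(H)$ suffice.

\paragraph{Our contribution.}
We show that the exponent can lie almost at the other end of the interval.

\begin{theorem}\label{thm:main}
For every integer $d\ge8$ there is a bipartite non-bi-arc graph $H$ with $d^*(H)=d$ and $c^*(H)=d+1$ such that the following holds. Unless \collapse, for no $\eps>0$ does \LHC{} have a generalized kernel of size
\[
\Oh\bigl(k^{\,d+1-\frac{1}{d-4}-\eps}\bigr).
\]
\end{theorem}

Together with Theorem~\ref{thm:known}, this determines the worst-case error of the conjectured exponent.

\begin{corollary}\label{cor:sup}
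Unless \collapse, the supremum of $\delta(H)-d^*(H)$ over all non-bi-arc graphs $H$ equals $1$.
\end{corollary}

In particular, the saving $2^{1-c^*(H)}$ in Theorem~\ref{thm:known}(b) cannot be replaced by any positive constant. For our graphs, the failure of the polynomial method is unconditional and holds over every field (Observation~\ref{obs:poly}).

The problem posed in~\cite{PPRW} counts vertices and edges, and Theorem~\ref{thm:main} refutes the conjecture in that sense. It also refutes it, counting only vertices, for kernels that return a subgraph of the input, as all kernels in~\cite{PPRW} do. The one remaining reading counts only vertices and allows arbitrary kernels. Under that reading the conjecture is true, with room to spare.

\begin{theorem}\label{thm:vertices}
If $c^*(H)\ge3$, then \LHC{} has a kernel with $\Oh(k^{\lceil c^*(H)/2\rceil})$ vertices. Consequently, for every $H$ there is a kernel with $\Oh(k^{d^*(H)})$ vertices.
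\end{theorem}

This kernel increases the vertex cover number. Sheng and Xiao~\cite{SX} recently made a similar trade for \textsc{$d$-Hitting Set}, reducing the number of elements by re-encoding the instance with a larger parameter.

\paragraph{The CSP connection.}
Each vertex outside the cover acts as a constraint on the colors of its neighbors. Thus \LHC{} behaves like a constraint satisfaction problem (CSP) with $k$ variables and arity $c^*(H)$~\cite{PPRW}.

An instance of a CSP is \emph{non-redundant} if for each constraint some assignment violates that constraint and no other. The largest size of such an instance limits every algorithm that deletes constraints while preserving the solutions. It also governs CSP sparsification, as shown by Brakensiek and Guruswami~\cite{BG}.

Call a relation $R\subseteq D^m$ \emph{cube-closed} if no product $\{u_1,u_1'\}\times\dots\times\{u_m,u_m'\}$ of two-element sets has exactly one tuple outside $R$. A relation that is not cube-closed encodes an $m$-clause, and has non-redundant instances with $n$ variables and $\Omega(n^m)$ constraints. For cube-closed relations, Carbonnel~\cite{Car} proved the upper bound $\Oh(n^{m-2^{1-m}})$, which is the source of Theorem~\ref{thm:known}(b). Over the Boolean domain the bound improves to $\Oh(n^{m-1})$~\cite{CJP}.

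Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om~\cite{BGJLW} realized every rational exponent at least $1$, using relations of growing arity. They also found a ternary relation with exponent $5/2$. Padding this relation gives exponent $m-\frac12$ in arity $m$, and we know of no earlier example between $m-\frac12$ and $m$. We show that there is no uniform gap.

\begin{theorem}\label{thm:csp}
For every $m\ge3$ there is a cube-closed $m$-ary relation over a finite domain that has non-redundant instances with at most $n$ variables and $\Omega(n^{m-\frac{1}{m-1}})$ constraints.
\end{theorem}

The scopes of the constraints in Theorem~\ref{thm:csp} come from the $r$-tuples of vectors in $\F_q^r$ with determinant one, where $r=m-1$. This hypergraph is \emph{box-free}: it contains no complete $r$-partite subhypergraph with parts of size two. The maximum size of a box-free hypergraph is the subject of the box problem of Erd\H{o}s~\cite{Erd}, whose link to non-redundancy is discussed in~\cite{BGJLW}. Explicit box-free hypergraphs of the same density were given by Katz, Krop, and Maggioni~\cite{KKM} for $r=3$ and by Gordeev~\cite{Gor} for all $r$. Conlon, Pohoata, and Zakharov~\cite{CPZ} found denser ones for large $r$.

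Being box-free is not enough for us, since the domain must stay fixed as the hypergraph grows. For each edge, the absence of a box through it must be visible after coloring the vertices with boundedly many colors. For determinants, it suffices to record which coordinates of a vector vanish in the basis given by the edge (Section~\ref{sec:det}).

A second difficulty is specific to \LHC. The invariant $d^*(H)$ ranges over all lists, lets any color appear in any position, and looks at both sides of a bipartite graph. The obvious encoding of our relation therefore has too large a value of $d^*$. Section~\ref{sec:graph} gives an encoding that avoids this.

We do not determine the rate of convergence in Corollary~\ref{cor:sup}, or the exact value of $\delta(H)$ for our graphs.

\begin{problem}
Let $\gamma(d)$ be the infimum of $d+1-\delta(H)$ over non-bi-arc graphs with $d^*(H)=d$. For $d\ge8$, and unless \collapse, we have $2^{-d}\le\gamma(d)\le\frac1{d-4}$. Is $\gamma(d)$ bounded below by an inverse polynomial in $d$?
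\end{problem}

\section{Notation and preliminaries}\label{sec:prel}

We write $[n]=\{1,\dots,n\}$. For a set $S$, we abbreviate $S\setminus\{s\}$ and $S\cup\{s\}$ to $S-s$ and $S+s$.

\paragraph{The two invariants.}
A \emph{co-matching} of size $m$ in $H$ consists of vertices $s_1,\dots,s_m$ and $t_1,\dots,t_m$ such that $s_i$ is adjacent to $t_j$ exactly when $i\ne j$.

The invariant $c^*(H)$ is the largest size of a set $S$ that, for some $L\subseteq V(H)$, is minimal without a common neighbor in $L$. Equivalently, it is the largest size of a co-matching. Indeed, given $S=\{s_1,\dots,s_m\}$, let $t_i\in L$ be a common neighbor of $S-s_i$. Conversely, given a co-matching, take $L=\{t_1,\dots,t_m\}$.

A \emph{lower bound structure} of order $d$ consists of a set $L\subseteq V(H)$, distinct vertices $s_1,\dots,s_d$, and vertices $s_1',\dots,s_d'$ such that:
\begin{itemize}
\item $s_1,\dots,s_d$ have no common neighbor in $L$;
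\item for every nonempty $I\subseteq[d]$, the set $\{s_i:i\notin I\}\cup\{s_i':i\in I\}$ has a common neighbor in $L$;
\item for every $i$, neither of $N(s_i)$ and $N(s_i')$ contains the other.
\end{itemize}
The invariant $d^*(H)$ is the largest order of such a structure. We will not use the last condition. The sets $I$ of size one show that $s_1,\dots,s_d$ is one half of a co-matching.

\paragraph{Kernels.}
A \emph{generalized kernel} of size $g(k)$ is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance, of some fixed problem, with at most $g(k)$ bits. It is a \emph{kernel} if the two problems are the same. A graph with $N$ vertices and edges takes $\Oh(N\log N)$ bits, so lower bounds on the exponent apply to both measures of size.

We use the following special case of the complementary witness lemma of Dell and van Melkebeek~\cite{DvM}, which builds on work of Fortnow and Santhanam~\cite{FS}.

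\begin{theorem}[\cite{DvM}]\label{thm:or}
Let $Q$ be a language and let $t(s)\ge1$ be polynomially bounded. Suppose that a polynomial-time algorithm maps any $t(s)$ formulas in $3$-CNF, each on $s$ variables, to a string of length $\Oh(t(s))$ that belongs to $Q$ if and only if at least one of the formulas is satisfiable. Then \collapse.
\end{theorem}

\paragraph{Encoding formulas.}
The following gadget is used for both the lower and the upper bound.

\begin{lemma}\label{lem:formula}
Let $g_1,g_2,g_3$ and $h_1,h_2,h_3$ form a co-matching in $H$. Let $\psi$ be a CNF formula with $N$ variables, $M$ clauses of size three, and any number of shorter clauses. In polynomial time we can construct an instance of \LHC{} with $\Oh(N+M)$ vertices, and with a number of edges linear in the size of $\psi$, such that:
\begin{itemize}
\item every variable has a designated vertex with list $\{g_1,g_2\}$;
\item reading $g_1$ as true and $g_2$ as false, the restrictions of list homomorphisms to the designated vertices are exactly the satisfying assignments of $\psi$.
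\end{itemize}
\end{lemma}

\begin{proof}
We build a bipartite instance of \textsc{List $3$-Coloring}, and then interpret color $i$ as $g_i$ on the left side and as $h_i$ on the right side.

First we show how to \emph{forbid} a pair of colors $(\alpha,\beta)$ on two vertices $(u,v)$ without affecting other pairs. Choose colors $\alpha=c_0,c_1,\dots,c_\ell=\beta$ such that consecutive colors differ and $c_0\ne c_2$. This is possible for both $\ell=4$ and $\ell=5$. Add a path $u,w_1,\dots,w_\ell,v$, where $w_i$ has list $\{c_{i-1},c_i\}$, choosing $\ell$ so that the graph stays bipartite. If $u$ has color $\alpha$, then every $w_i$ is forced to $c_i$, so $v$ cannot have color $\beta$. All other pairs extend to the path:
\begin{itemize}
\item if $u$ has color $\alpha$, give each $w_i$ the color $c_i$;
\item if $v$ has color $\beta$, give each $w_i$ the color $c_{i-1}$;
\item if neither holds, give $w_1$ the color $c_0$ and each other $w_i$ the color $c_i$.
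\end{itemize}

For every literal $\lambda$, create a left vertex $u_\lambda$ with list $\{1,2\}$ and a right vertex $v_\lambda$ with list $\{1,3\}$. Color $1$ means that $\lambda$ is false. Forbid $(1,1)$ and $(2,2)$ on $(u_\lambda,u_{\neg\lambda})$, and forbid $(1,3)$ on $(u_\lambda,v_\lambda)$. For a clause $\lambda\vee\mu$, possibly with $\lambda=\mu$, add the edge $u_\lambda v_\mu$. For a clause $\lambda_1\vee\lambda_2\vee\lambda_3$, add a vertex $w$ with list $\{1,2,3\}$, and forbid $(i,1)$ on $(w,u_{\lambda_i})$ for each $i\in[3]$.

In any coloring, the vertices $u_\lambda$ describe an assignment that satisfies every clause. Conversely, a satisfying assignment extends to a coloring if we give $v_\lambda$ the color $3$ exactly when $\lambda$ is true. The designated vertex of a variable $\xi$ is $u_{\neg\xi}$.
\end{proof}

\section{Non-redundant instances from determinants}\label{sec:det}

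Fix $r\ge2$. We call $1,\dots,r$ the \emph{base positions}. Position $i$ has its own set of colors
\[
D_i=\{x_i,o_i\}\cup\{y_{i,A}:\emptyset\ne A\subseteq[r]-i\}.
\]
Put $\bar x=(x_1,\dots,x_r)$. The \emph{type} of a tuple $w\in D_1\times\dots\times D_r$ is the set $\{i:w_i\ne x_i\}$. A tuple $w$ of type $I$ is \emph{excluded} if one of the following holds.
\begin{enumerate}[(E1)]
\item $I=\emptyset$.
\item $I=\{i\}$ and $w_i=o_i$.
\item $|I|\ge2$, we have $w_i=y_{i,A_i}$ for all $i\in I$, and the digraph on $I$ with arcs $i\to j$ for $j\in A_i\cap I$ is a single directed cycle through all of $I$, with no further arcs.
\end{enumerate}
Let $P$ be the set of tuples that are not excluded. For a tuple $w$ and $I\subseteq[r]$, let $w^I$ agree with $w$ on $I$ and with $\bar x$ elsewhere.

\begin{lemma}\label{lem:nocube}
For every tuple $w$ of type $[r]$ there is a nonempty $I\subseteq[r]$ with $w^I\notin P$.
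\end{lemma}

\begin{proof}
If $w_i=o_i$ for some $i$, take $I=\{i\}$. Otherwise $w_i=y_{i,A_i}$ for all $i$. The digraph on $[r]$ with arcs $i\to j$ for $j\in A_i$ has no loops and no sinks, so it has a directed cycle. A shortest directed cycle has no chords. If $I$ is its vertex set, then $w^I$ satisfies (E3).
\end{proof}

Let $q$ be a prime, let $V=\F_q^r$, and let
\[
T=\{(e_1,\dots,e_r)\in V^r:\det(e_1,\dots,e_r)=1\}.
\]
Then $|T|=q^{r^2-1}\prod_{i=2}^r(1-q^{-i})\ge\frac12|V|^{r-1/r}$. The next lemma is the core of the construction. Note that the colors do not depend on $q$.

\begin{lemma}\label{lem:det}
For every $e\in T$ there are maps $\varphi_i\colon V\to D_i$, for $i\in[r]$, such that $\varphi_i(e_i)=x_i$ for all $i$, and $(\varphi_1(f_1),\dots,\varphi_r(f_r))\in P$ for all $f\in T-e$.
\end{lemma}

\begin{proof}
Write $v\in V$ as $v=\sum_j\lambda_je_j$, and set
\[
\varphi_i(v)=\begin{cases}
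x_i&\text{if }v=e_i,\\
o_i&\text{if }\lambda_i\ne1,\\
y_{i,A}\ \text{ with }A=\{j\ne i:\lambda_j\ne0\}&\text{otherwise.}
\end{cases}
\]
In the last case $\lambda_i=1$ and $v\neq e_i$, so $A$ is nonempty.

Let $f\in T-e$, write $f_i=\sum_j\lambda_{ij}e_j$, and let $w=(\varphi_i(f_i))_{i\in[r]}$. The type of $w$ is $I=\{i:f_i\ne e_i\}$, which is nonempty. So (E1) fails.

The matrix $\Lambda=(\lambda_{ij})$ has determinant $1$. For $i\notin I$, its $i$-th row is the $i$-th unit vector. Hence the principal submatrix $\Lambda_I$ on $I$ also has determinant $1$.

If (E2) held, then $\det\Lambda_I=\lambda_{ii}\ne1$. If (E3) held, then $\Lambda_I$ would have ones on the diagonal, and its other nonzero entries would be exactly the arcs of one cycle through $I$. Only the identity permutation and this cycle would contribute to the determinant, giving
\[
\det\Lambda_I=1\pm\prod_{i\to j}\lambda_{ij}\ne1 .
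\]
Both are impossible, so $w\in P$.
\end{proof}

Lemma~\ref{lem:nocube} rules out cubes only at the tuple $\bar x$. To make the other excluded tuples harmless, we add positions on which they do not depend. This device is used in~\cite{BGJLW} to pass from conditional to ordinary non-redundancy.

For $\ell\ge1$, add the \emph{switch positions} $p=r+1,\dots,r+\ell$, with colors $D_p=\{x_p,z_p\}$. Put $x=(x_1,\dots,x_{r+\ell})$. For $u\in\prod_pD_p$, let $\bar u$ be its restriction to the base positions. Define
\[
R_\ell=\{u:\bar u\in P\}\cup\{u:\bar u=\bar x\text{ and }u\ne x\},
\qquad E_\ell=T\times V^\ell .
\]

\begin{lemma}\label{lem:witness}
For every $e\in E_\ell$ there are maps $\varphi_p\colon V\to D_p$, for $p\in[r+\ell]$, that send $e$ to $x$ and every $f\in E_\ell-e$ to a tuple of $R_\ell$.
\end{lemma}

\begin{proof}
On the base positions, use Lemma~\ref{lem:det} for $(e_1,\dots,e_r)$. On a switch position $p$, map $e_p$ to $x_p$ and every other vector to $z_p$. If $f$ differs from $e$ in a base position, then the base part of its image lies in $P$. Otherwise that base part is $\bar x$, and the image contains some $z_p$.
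\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Let $r=m-1$, and view $R_1$ as a relation over the disjoint union of the sets $D_p$. Take $m$ disjoint copies of $V$ as variables, and one constraint for each tuple of $E_1$. This instance is non-redundant by Lemma~\ref{lem:witness}. It has $m|V|$ variables and at least $\frac12|V|^{m-1/r}$ constraints. By Bertrand's postulate, for large $n$ we can choose $q$ with $\Omega(n)\le m|V|\le n$.

Suppose that $u$ is the only tuple of $\prod_p\{u_p,u_p'\}$ outside $R_1$, where $u_p\ne u_p'$ for all $p$. Then $u_p,u_p'\in D_p$ for all $p$, since both occur at position $p$ of a tuple of $R_1$. Changing the switch position of $u$ gives a tuple of $R_1$, so $\bar u\in P+\bar x$. As $u\notin R_1$, we get $u=x$. Thus $w=(u_1',\dots,u_r')$ has type $[r]$, and $w^I\in P$ for every nonempty $I\subseteq[r]$. This contradicts Lemma~\ref{lem:nocube}, so $R_1$ is cube-closed.
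\end{proof}

\section{\boldmath The graph $H$ and the values $c^*(H)$ and $d^*(H)$}\label{sec:graph}

From now on $r\ge4$, and there are five switch positions. Put $c=r+5$, $R=R_5$, and $E=E_5$. We name the switch positions
\[
a=r+1,\qquad b=r+2,\qquad \Gamma=\{r+3,r+4,r+5\},
\]
and split the base positions into $J_a=\{1,2\}$ and $J_b=\{3,\dots,r\}$. For $s\in\{a,b\}$, let $\hat s$ be the other element of $\{a,b\}$. Let $D=\bigcup_pD_p$ and $X=\{x_1,\dots,x_c\}$. Let $u^*\in R$ be obtained from $x$ by replacing $x_a$ with $z_a$.

For $u\in R$, define a set of switch positions
\[
F(u)=\begin{cases}
\Gamma&\text{if the type of $\bar u$ has at least two elements},\\
\{s\}&\text{if the type of $\bar u$ is $\{i\}$, where $i\in J_s$},\\
\{a\}&\text{if $\bar u=\bar x$ and $u\ne u^*$},\\
\emptyset&\text{if $u=u^*$}.
\end{cases}
\]
The \emph{block} of $u$ is the set of colors
\[
B(u)=\{u_1,\dots,u_c\}\cup\bigcup_{p\in F(u)}D_p .
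\]
Let $\cB=\{B(u):u\in R\}$. The graph $H$ is the bipartite graph with sides $D$ and $\cB$, in which a color is adjacent to the blocks that contain it.

We call $\bar u$ the \emph{base part} of $B(u)$, and the type of $\bar u$ the type of $B(u)$. A block is \emph{wide} at a position if it contains two colors of that position. The following properties are immediate from the definition.
\begin{enumerate}[(B1)]
\item A block contains exactly one color of each base position. Its base part lies in $P+\bar x$.
\item A block whose type has at least two elements is wide exactly at the positions of $\Gamma$. No other block is wide at a position of $\Gamma$.
\item A block that is wide at $s\in\{a,b\}$ is wide nowhere else, and contains $x_j$ for all $j\in J_{\hat s}$.
\item No block contains $X$.
\end{enumerate}
For (B4), note that a block with base part $\bar x$ is either $B(u^*)$, which omits $x_a$, or comes from a tuple with $u_p=z_p$ for some $p\ne a$, and then omits $x_p$.

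We also need the blocks that contain $X-x_p$. They are
\begin{equation}\label{eq:private}
\begin{aligned}
&X-x_p+y_{p,A}+z_s &&\text{if $p\in J_s$, with one block for each $A$},\\
&X-x_p+z_p+z_a &&\text{if $p\in\Gamma+b$},\\
&X-x_a+z_a &&\text{if $p=a$}.
\end{aligned}
\end{equation}
Choosing one such block for each $p$ gives a co-matching of size $c$. The sets $F(u)$ are designed so that there is no other.

\begin{lemma}\label{lem:unique}
Let $S\subseteq D$ with $|S|\ge c$. Suppose that for each $\sigma\in S$ there is a block $B_\sigma$ with $B_\sigma\cap S=S-\sigma$. Then $S=X$.
\end{lemma}

\begin{proof}
If $S$ contains two colors of position $p$, then $B_\sigma$ is wide at $p$ for every other $\sigma\in S$. By (B1), the set $S$ therefore has at most one color of each base position. So it has at least five colors of switch positions. At least one of them, say $\tau$, belongs to a position of $\Gamma$. The block $B_\tau$ is not wide at that position, so by (B2) its type has at most one element.

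Suppose that $D_p\subseteq S$ for some $p\in\Gamma$. For each $\sigma\in S\setminus D_p$, the block $B_\sigma$ contains all colors of the positions in $\Gamma$, so $\sigma$ is not one of those colors. Also, $S$ has at most one color of each of $a$ and $b$, because no block is wide both at $p$ and at one of these positions. This gives $|S|\le r+4$, a contradiction. So $S$ has at most one color of each position in $\Gamma$.

Suppose next that $D_s\subseteq S$ for some $s\in\{a,b\}$. Then $B_\tau$ is wide at $s$ and hence not at $\hat s$, so $S$ has at most one color of position $\hat s$. Thus $S$ has at most six colors of switch positions, and at least $r-1$ colors of base positions. Since $|J_{\hat s}|\ge2$, it has a color $\sigma$ of some position $j\in J_{\hat s}$. Both $B_\tau$ and $B_\sigma$ are wide at $s$, so both contain $x_j$ by (B3). From $\sigma\in B_\tau$ and (B1) we get $\sigma=x_j$. This contradicts $\sigma\notin B_\sigma$.

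It follows that $S=\{u_1,\dots,u_c\}$ with $u_p\in D_p$ for all $p$. The base part of $B_\tau$ is $\bar u$, so the type of $\bar u$ has at most one element. If it is $\{i\}$ with $i\in J_s$, then every block with base part $\bar u$ is wide at $s$. But $B_{u_s}$ has this base part and omits $u_s$, a contradiction. Hence $\bar u=\bar x$.

Finally, $B_{u_a}$ has base part $\bar x$ and is not wide at $a$, so it equals $B(u^*)=X-x_a+z_a$. It omits $u_a$ and contains every other $u_p$. Therefore $S=X$.
\end{proof}

\begin{lemma}\label{lem:params}
The graph $H$ is not a bi-arc graph, and $c^*(H)=c$ and $d^*(H)=c-1$.
\end{lemma}

\begin{proof}
Consider a co-matching of size at least $3$. Any two vertices in the same half have a common neighbor, so one half consists of colors and the other of blocks. By Lemma~\ref{lem:unique} and~\eqref{eq:private}, we have $c^*(H)=c$. A co-matching of size $3$ induces a $6$-cycle in $H$, so $H$ is not a bi-arc graph~\cite{FHH}.

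By Theorem~\ref{thm:known}, it remains to exclude a lower bound structure of order $c$. Suppose that one exists. Its unprimed vertices form one half of a co-matching of size $c$, and its primed vertices lie on the same side of $H$. By Lemma~\ref{lem:unique}, there are two cases.

\paragraph{Case 1: the unprimed vertices are the colors in $X$.}
Let $\pi(\sigma)$ be the primed counterpart of $\sigma\in X$. For every nonempty $Y\subseteq X$, the set $(X\setminus Y)\cup\pi(Y)$ is contained in a block. By (B4), the map $\pi$ has no cycle or fixed point inside $X$. So for each $i\in[r]$, the sequence $x_i,\pi(x_i),\pi(\pi(x_i)),\dots$ leaves $X$. Let $\rho_i$ be its first element outside $X$, and let $Y_i$ be the set of earlier elements.

If $\rho_i\ne\rho_j$, then $Y_i$ and $Y_j$ are disjoint. Taking $Y=\bigcup_{i\in I}Y_i$, we obtain the following.
\begin{itemize}
\item[$(\star)$] If $I\subseteq[r]$ is nonempty and the colors $\rho_i$ for $i\in I$ are distinct, then some block contains $(X\setminus\{x_i:i\in I\})\cup\{\rho_i:i\in I\}$.
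\end{itemize}
By $(\star)$ for $I=\{i\}$ and by~\eqref{eq:private}, each $\rho_i$ is either a color $y_{i,A}$, or the color $z_s$ where $i\in J_s$.

Suppose that $\rho_i=z_s$, and pick $j\in J_{\hat s}$. Then $\rho_j$ is a color $y_{j,A}$ or $z_{\hat s}$, so $\rho_j\neq\rho_i$. The block given by $(\star)$ for $I=\{i,j\}$ contains $x_s$ and $z_s$. By (B3), it contains $x_j$ and is not wide at $\hat s$. As it also contains $x_{\hat s}$, it cannot contain $\rho_j$, a contradiction.

So $w=(\rho_1,\dots,\rho_r)$ is a tuple of type $[r]$. By $(\star)$ and (B1), we have $w^I\in P$ for all nonempty $I\subseteq[r]$. This contradicts Lemma~\ref{lem:nocube}.

\paragraph{Case 2: the unprimed vertices are blocks $B_1,\dots,B_c$ with $B_p\cap X=X-x_p$.}
Let $B_p'$ be the primed counterpart of $B_p$. For every nonempty $I\subseteq[c]$ there is a color $\sigma_I$ that lies in $B_p$ for all $p\notin I$ and in $B_p'$ for all $p\in I$, but not in all of $B_1,\dots,B_c$.

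For $I=\{p\}$, this gives $\sigma_I\notin B_p$. So Lemma~\ref{lem:unique} applies to $X-x_p+\sigma_I$, and shows that $\sigma_I=x_p$. Thus $x_p\in B_p'$ for all $p$. Define a digraph on $[c]$ by writing $p\to j$ if $x_j\notin B_p'$. It has no loops, and by (B4) it has no sinks.

For $I\subseteq[c]$ and $j\in[c]$, put $\In_I(j)=\{p\in I:p\to j\}$. Choose an inclusion-wise minimal nonempty set $I$ with the following property:
\begin{center}
for every $j\in[c]$ there is $j^*\in I$ with $\In_I(j)\subseteq\In_I(j^*)$.
\end{center}
Such a set exists, as $[c]$ has the property. Every $p\in I$ has an out-neighbor $j$, and then $p\to j^*$. So $|I|\ge2$. If $\In_I(m)\subseteq\In_I(m')$ for distinct $m,m'\in I$, then $I-m$ also has the property. Hence the sets $\In_I(m)$, for $m\in I$, are pairwise incomparable. In particular, they are nonempty.

Let $\sigma=\sigma_I$. We have $\sigma\notin X$. Indeed, if $j\notin I$ then $x_j\notin B_j$, and if $j\in I$ then $x_j\notin B_p'$ for $p\in\In_I(j)$. Let $j$ be the position of $\sigma$. We claim that there is a two-element set $M\subseteq[c]$ such that for each $m\in M$:
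\begin{enumerate}[(i)]
\item $\sigma\notin B_m$;
\item every block containing both $\sigma$ and $x_j$ also contains $x_m$.
\end{enumerate}
In each case below, (i) is read off from~\eqref{eq:private}.
\begin{itemize}
\item If $j\in[r]$, take two elements of $\Gamma$. Then (ii) is vacuous by (B1).
\item If $j\in\Gamma$, take $M=\Gamma-j$. Then (ii) follows from (B2).
\item If $j=s\in\{a,b\}$, take two elements of $J_{\hat s}$. Then (ii) follows from (B3).
\end{itemize}

By (i), we have $M\subseteq I$. Every block $B_p'$ with $p\in I$ contains $\sigma$, so (ii) gives $\In_I(m)\subseteq\In_I(j)\subseteq\In_I(j^*)$ for both $m\in M$. One of these two elements differs from $j^*$, which contradicts incomparability.
\end{proof}

\section{Lower bound}

We first note that polynomials of degree $d^*(H)$ cannot express the constraints of $H$. We represent a tuple $u\in\prod_pD_p$ by Boolean variables indicating whether $u_p=\sigma$, one for each position $p$ and color $\sigma\in D_p$.

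\begin{observation}\label{obs:poly}
Over any field, a polynomial in these variables that vanishes on $R$ but not at $x$ has degree at least $c$.
\end{observation}

\begin{proof}
Take $c$ disjoint copies of $V$, and apply the polynomial to each tuple $f\in E$. Evaluating at the colorings from Lemma~\ref{lem:witness} shows that the resulting $|E|=\Omega(|V|^{c-1/r})$ polynomials are linearly independent. They have $\Oh(|V|)$ variables, so for large $q$ their degree cannot be at most $c-1$.
\end{proof}

To rule out arbitrary kernels, we store one instance of \textsc{3-Sat} in each tuple of $E$. The following gadget lets a Boolean variable fix the color of a vertex.

\begin{lemma}\label{lem:connector}
For each position $p\in[c]$ there is a list $L_p\subseteq\cB$ with the following property. For $\beta\in\{x_a,x_b\}$ and $\sigma\in D_p$, some block of $L_p$ contains both $\beta$ and $\sigma$ if and only if $\beta=x_b$ or $\sigma=x_p$.
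\end{lemma}

\begin{proof}
Let $K_p$ be a block from~\eqref{eq:private} that contains $X-x_1$ if $p\notin\{1,a\}$, and $X-x_r$ otherwise. It contains $x_a$ and $x_b$, and $K_p\cap D_p=\{x_p\}$.

For each color $\sigma\notin X$ we find a block $K_\sigma$ that contains $\sigma$ and $x_b$, but not $x_a$. It will be $B(u)$ for a tuple with $u_a=z_a$ and $u_b=x_b$. If $\sigma=z_b$, take any $\bar u\in P$ of type $\{r\}$, so that the block is wide at $b$. Otherwise take $\bar u=(o_1,\dots,o_r)$, with one entry replaced by $\sigma$ if $\sigma$ is a color of a base position. Then $\bar u\in P$, and the block contains $z_a$ and all colors of the positions in $\Gamma$.

The list $L_p=\{K_p\}\cup\{K_\sigma:\sigma\in D_p-x_p\}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=d-4$, and let $H$ be the graph from Section~\ref{sec:graph}. Lemma~\ref{lem:params} gives $c^*(H)=d+1$ and $d^*(H)=d$. Put $\delta=c-1/r$, and suppose that there is a generalized kernel of size $\Oh(k^{\delta-\eps})$, where $0<\eps<1$.

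Let $\kappa$ be a large constant integer, fixed below. Given $s$, let $q$ be the least prime that is at least $s^\kappa$. Put $n=|V|=q^r$ and $t(s)=|E|\ge\frac12n^\delta$. Then $t(s)$ is polynomially bounded. We are given $t(s)$ formulas in $3$-CNF on variables $\xi_1,\dots,\xi_s$, and we index them as $\Phi_f$ for $f\in E$. Let $\mathcal C$ be the set of all $\Oh(s^3)$ possible clauses on these variables.

\paragraph{Selector.}
Consider a Boolean circuit whose inputs are an assignment $\xi$ and the binary encoding of a tuple $e\in V^c$. It checks that $e\in E$, which amounts to computing one $r\times r$ determinant. For all $C\in\mathcal C$, $p\in[c]$, and $v\in V$, it also computes the bit
\[
\beta_{C,p,v}=1\quad\Longleftrightarrow\quad v=e_p\text{ and $\xi$ falsifies $C$}.
\]
Such a circuit with $N=s^3n(\log n)^{\Oh(1)}$ gates can be built in polynomial time. With one variable per gate, we turn it into a $3$-CNF formula of size $\Oh(N)$ whose satisfying assignments correspond to the pairs $(\xi,e)$ with $e\in E$.

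Apply Lemma~\ref{lem:formula} to this formula, using a co-matching with $(g_1,g_2,g_3)=(x_a,x_b,x_1)$. The designated vertex of $\beta_{C,p,v}$ then gets color $x_a$ if this bit is $1$, and color $x_b$ otherwise.

\paragraph{Construction of $(G,\cL)$.}
We add three kinds of vertices to the selector.
\begin{itemize}
\item For all $C\in\mathcal C$, $p\in[c]$, and $v\in V$, add a vertex $(C,p,v)$ with list $D_p$.
\item For each such triple, add a \emph{connector} with list $L_p$, adjacent to $(C,p,v)$ and to the designated vertex of $\beta_{C,p,v}$.
\item For each $f\in E$ and each clause $C$ of $\Phi_f$, add a \emph{constraint vertex} with list $\cB$, adjacent to $(C,p,f_p)$ for all $p\in[c]$.
\end{itemize}
By Lemma~\ref{lem:connector}, a connector can be colored if and only if $\beta_{C,p,v}=0$ or $(C,p,v)$ has color $x_p$. The constraint vertices form an independent set, so $G$ has a vertex cover of size $\Oh(N)$.

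\paragraph{Correctness.}
Suppose that $(G,\cL)$ has a list homomorphism to $H$, and let $(\xi,e)$ be the pair encoded by the selector. If $\xi$ falsifies a clause $C$ of $\Phi_e$, then $(C,p,e_p)$ has color $x_p$ for every $p$. The constraint vertex of $(e,C)$ is then mapped to a block containing $X$, contrary to (B4). So $\xi$ satisfies $\Phi_e$.

Conversely, suppose that $\xi$ satisfies $\Phi_e$. Color the selector according to $(\xi,e)$. We extend the coloring separately for each $C\in\mathcal C$.

If $\xi$ satisfies $C$, then all bits $\beta_{C,p,v}$ are $0$. Give each vertex $(C,p,v)$ the color $u^*_p$, and map the constraint vertices of $C$ to $B(u^*)$.

If $\xi$ falsifies $C$, then $C$ does not occur in $\Phi_e$. Give $(C,p,v)$ the color $\varphi_p(v)$, where the maps $\varphi_p$ come from Lemma~\ref{lem:witness} for $e$. Every constraint vertex of $C$ belongs to some $f\ne e$. Its neighbors are thus colored by a tuple $u\in R$, and we map it to $B(u)$.

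In both cases the connectors can be colored. So $(G,\cL)$ is a yes-instance if and only if some $\Phi_f$ is satisfiable.

\paragraph{Size.}
Applied to $(G,\cL)$, the generalized kernel outputs
\[
\Oh(N^{\delta-\eps})\le s^{3\delta}\,n^{\delta-\eps}(\log n)^{\Oh(1)}
\]
bits. Since $n\ge s^\kappa$, this is $\Oh(n^\delta)=\Oh(t(s))$ if $\kappa>6\delta/\eps$. Theorem~\ref{thm:or} now gives \collapse.
\end{proof}

In the graph $G$ above, every constraint vertex has degree $c$, and there are only $\Oh(N)$ other edges. So a subgraph of $G$ with $\Oh(N^{\delta-\eps})$ vertices also has $\Oh(N^{\delta-\eps})$ edges. The lower bound therefore applies to the number of vertices of any kernel that returns a subgraph of its input.

\section{Kernels with few vertices}

Without that restriction, constraints can be stored in edges instead of vertices. We use the folklore idea of splitting the scope of a constraint into two halves.

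\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Let $H$ be any graph with $m=c^*(H)\ge3$, and let $(G,\cL)$ be an instance. We may assume that no list is empty. Compute a vertex cover $W$ of size at most $2k$.

Call a partial map $\alpha$ from $W$ to $V(H)$, defined on at most $m$ vertices, \emph{bad} if one of the following holds:
\begin{itemize}
\item it violates a list or an edge of $G[W]$;
\item its domain lies in the neighborhood of some $v\notin W$, and its image has no common neighbor in $\cL(v)$.
\end{itemize}
By the definition of $c^*(H)$, a map from $W$ to $V(H)$ extends to a list homomorphism if and only if it has no bad restriction. The bad maps can be listed in polynomial time.

Introduce a Boolean variable $\zeta_\alpha$ for each nonempty partial map $\alpha$ defined on at most $\lceil m/2\rceil$ vertices of $W$. We form the following clauses.
\begin{enumerate}
\item For each $w\in W$, require that $\zeta_\alpha$ is true for some $\alpha$ with domain $\{w\}$. This takes $\Oh(1)$ auxiliary variables and clauses of size at most three.
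\item For each variable $\zeta_\alpha$ where $\alpha$ is defined on at least two vertices, fix a splitting of $\alpha$ into two nonempty maps $\alpha',\alpha''$. Add the clause $\neg\zeta_{\alpha'}\vee\neg\zeta_{\alpha''}\vee\zeta_\alpha$.
\item Write each bad map as a union of two nonempty maps $\alpha',\alpha''$, possibly equal, each defined on at most $\lceil m/2\rceil$ vertices. Add the clause $\neg\zeta_{\alpha'}\vee\neg\zeta_{\alpha''}$.
\end{enumerate}

A map on $W$ with no bad restriction gives a satisfying assignment: set $\zeta_\alpha$ to true exactly for its restrictions. Conversely, given a satisfying assignment, choose for each $w\in W$ a color whose variable is true. By the second group of clauses, $\zeta_\alpha$ is true for every restriction $\alpha$ of the resulting map to at most $\lceil m/2\rceil$ vertices. By the third group, no restriction is bad.

The formula has $\Oh(k^{\lceil m/2\rceil})$ variables and clauses of size three. Since $H$ has a co-matching of size $3$, Lemma~\ref{lem:formula} turns it into an equivalent instance of \LHC{} with $\Oh(k^{\lceil m/2\rceil})$ vertices.

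For the second statement, note that $\lceil m/2\rceil\le m-1\le d^*(H)$ when $m\ge3$. If $c^*(H)\le2$, then either $H$ is a bi-arc graph and there is a kernel of constant size, or $c^*(H)=d^*(H)=2$ and Theorem~\ref{thm:known}(a) applies.
\end{proof}

A graph with $N$ vertices has $\Oh(N^2)$ edges. Hence, by Theorem~\ref{thm:known}(c), the exponent in Theorem~\ref{thm:vertices} is optimal whenever $c^*(H)=d^*(H)$ is even, unless \collapse.

\end{document}
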